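# Full abstraction in higher-order bialgebraic semantics

Claude

*Autonomous unpublished manuscript*

**Abstract.** In first-order abstract GSOS, the rules of a language determine a denotational model in which equality is bisimilarity. For higher-order abstract GSOS, congruence and adequacy theorems are known, but a converse of adequacy has been missing. We prove one. From the behaviour bifunctor alone we construct a domain that models every higher-order GSOS law. For finitary many-sorted languages whose effects weakly preserve pullbacks, two programs have the same denotation exactly when they are bisimilar in every extension of the language. A single extension, independent of the language, makes the model fully abstract. In the deterministic untyped case six operators suffice, and combinatory logic and the call-by-name λ-calculus need none. We also show that, in the presence of parallel join, convergence testing and projections, weak applicative bisimilarity of a deterministic language is a congruence if and only if Abramsky's domain is a fully abstract model of the language.

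## 1 Introduction

Turi and Plotkin (1997) present the operational rules of a language as a natural transformation
$$\Sigma(X\times BX)\to B\Sigma^\star X,$$
where $\Sigma$ describes syntax and $B$ describes behaviour. Each such law equips the final coalgebra $\nu B$ with an algebra structure. The resulting semantics is compositional, and its domain does not depend on the language. It is also *fully abstract*: programs have equal denotations precisely when they are bisimilar.

Goncharov et al. (2026a) extend the framework to higher-order languages. They use a bifunctor $B$ of mixed variance and laws
$$\rho_{X,Y}\colon\Sigma(X\times B(X,Y))\to B(X,\Sigma^\star(X+Y)).$$
They prove that bisimilarity is a congruence, and they show that a final bialgebra need not exist. Goncharov et al. (2026b) obtain denotational models for *relatively flat* laws from *locally final* coalgebras, treating untyped languages in guarded form. Their theorem is adequacy: equal denotations imply bisimilarity.

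The converse faces two obstacles. First, higher-order bisimilarity depends on the available arguments, so adding an operator can separate bisimilar programs (Example 3.1). A language-independent adequate model can therefore identify at most those programs that remain bisimilar in all extensions. Second, a semantic function space contains functions that no rules define, and these might separate programs that no language can separate. We show that they do not.

**Contributions.** We define a final sequence for bifunctors and extract from it a domain $Z$ that depends only on $B$. Every higher-order GSOS law has an adequate model on $Z$, with no flatness or guardedness condition (Theorem 4.3).

The main result (Theorem 4.6) concerns finitary laws on many-sorted sets, with effects given by any finitary functor that weakly preserves pullbacks. This includes typed, nondeterministic and probabilistic languages. We construct one law $\mathcal U$, depending only on $B$, such that for all programs $p,q$ of every such law $\rho$,
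$$[\![p]\!]=[\![q]\!]\iff p\sim q\text{ in every extension of }\rho\iff p\sim q\text{ in }\rho+\mathcal U.$$
When deterministic steps are available, these relations also coincide with contextual equivalence in the extended language (Corollary 4.12).

For deterministic untyped languages we prove more.

- Six operators can replace $\mathcal U$ (Theorem 3.2). In their presence $Z$ is the final nonexpansive bialgebra (Theorem 4.13).
- The model is fully abstract for combinatory logic and the call-by-name λ-calculus without any extension (Theorem 5.1).
- After adding parallel join, convergence testing and projections, compositionality of *weak* bisimilarity is equivalent to the existence of a fully abstract Scott-continuous semantics in Abramsky's domain (Theorem 5.2).

**Organization.** Section 2 fixes notation. Section 3 treats combinatory languages, where the stages of the domain are finite. Section 4 contains the general construction and the main theorem. Section 5 deals with the λ-calculus and its Scott semantics, and Section 6 concludes.

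**Related work.** Obtaining full abstraction by adding operators goes back to Plotkin (1977) and, for the lazy λ-calculus, to Abramsky and Ong (1993). Those results concern individual languages.

In the deterministic case our domain is a standard solution of a metric, or guarded, domain equation (America and Rutten, 1989; Birkedal et al., 2012). Escardó (1999) gives a metric model of PCF and recovers Scott's model as its extensional collapse. Our transfinite construction follows Worrell's (2005) analysis of the ordinary final sequence.

In first-order semantics, Hansen et al. (2017) and Pous and Rot (2019) relate definable operations to causal maps. Our definability results are higher-order relatives of theirs. Operators that inspect all successors of a state resemble the global tests of Abramsky (1987).

Section 5.1 adapts the Böhm-out technique used by Sangiorgi (1994) and Boudol and Laneve (1996) to clocked trees in the spirit of Endrullis et al. (2010). Section 5.2 combines the argument of Myhill and Shepherdson (1955) with syntactic projections as in Mason et al. (1996). Sands (1997) derives operational continuity principles from a rule format. Here continuity is derived from the congruence property itself.

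## 2 Preliminaries

### 2.1 Category theory

We write $\mu\Sigma$ for the initial algebra of $\Sigma$ and $\Sigma^\star X$ for the free algebra on $X$. For an algebra $A$, the extension of $h\colon X\to A$ is $h^\sharp\colon\Sigma^\star X\to A$. Limits of algebras are computed on their carriers.

A many-sorted set is *finite* if it has finitely many elements in total. A functor $F$ between categories of many-sorted sets is *finitary* if it preserves filtered colimits. Any finitely many elements of $FE$ then come from $FJ$ for a finite $J\subseteq E$. Finitary functors are closed under composition, sums, summands, finite products and free monads.

Surjections split, so all functors preserve them. A functor that weakly preserves pullbacks preserves injections and pullbacks along injections. For such a functor we regard $FJ$ as a subset of $FE$.

### 2.2 Higher-order abstract GSOS

The following notions are from Goncharov et al. (2026a, §4). Let $\mathbb C$ have finite limits and colimits, let $B\colon\mathbb C^{\mathrm{op}}\times\mathbb C\to\mathbb C$, and let $\Sigma=V+\Sigma'$ have free algebras. A *law* is a family $\rho_{X,Y}$ as in the introduction, natural in $Y\in\mathbb C$ and dinatural in $X\in V/\mathbb C$. Algebras and their morphisms are canonically $V$-pointed. In categories of sets we take $V=0$.

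For an algebra $(A,a)$, the object
$$\Phi A=A\times B(A,A)$$
is an algebra with structure $\langle a\circ\Sigma\mathsf{fst},\ B(1,\nabla^\sharp)\circ\rho_{A,A}\rangle$. A *bialgebra* is an algebra $A$ with a map $c\colon A\to B(A,A)$ such that $\langle1,c\rangle\colon A\to\Phi A$ is an algebra morphism. A *bialgebra morphism* is an algebra morphism $h$ satisfying
$$B(1,h)\circ c=B(h,1)\circ c'\circ h.$$

The algebra $\mu\Sigma$ has a unique bialgebra structure $\gamma$, and this bialgebra is initial (loc. cit., §4.3). *Bisimilarity* $\sim$ is the kernel of the morphism $\mathsf{coit}\,\gamma$ into the final $B(\mu\Sigma,-)$-coalgebra. As in that paper, this coalgebra is assumed to exist. It does for our bifunctors on sets, which are accessible in the second argument.

A law for $\Sigma+\Sigma''$ *extends* $\rho$ if it agrees with $\rho$ on the summand $\Sigma$. For $V=0$, any family of laws has a *sum*, which extends each member.

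## 3 Combinatory logic

### 3.1 A step-indexed domain

Let $B(X,Y)=Y+Y^X$ on $\mathbf{Set}$. A state $x$ has one of two *kinds*: it reduces, $x\to x'$, or it is a function, $x\xrightarrow{a}x_a$. We write $x@a$ for $x'$ in the first case and for $x_a$ in the second.

Laws for algebraic signatures are the same as $\mathcal{HO}$ *specifications* (Goncharov et al., 2026a, §3.2). These give one rule for $\mathsf f(\vec x)$ for each assignment of kinds to $\vec x$. The rule concludes $\mathsf f(\vec x)\to t$ or $\mathsf f(\vec x)\xrightarrow{a}t$. The term $t$ may use the $x_i$ and $x_i@x_j$, and in the second case also $a$ and the $x_i@a$.

The calculus **xCL** has the rules
$$S\xrightarrow{a}S'(a),\qquad S'(x)\xrightarrow{a}S''(x,a),\qquad S''(x,y)\xrightarrow{a}(x\,a)(y\,a),$$
$$K\xrightarrow{a}K'(a),\qquad K'(x)\xrightarrow{a}x,\qquad I\xrightarrow{a}a.$$
An application $x\,y$ reduces to $x'\,y$ if $x\to x'$, and to $x@y$ otherwise.

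**Example 3.1.** Take a language with only the constants $I$ and $O$, where $O\xrightarrow{a}O$. Every program is a function, so $I\sim O$. After adding a constant $\Omega$ with $\Omega\to\Omega$, the argument $\Omega$ separates them. Hence no semantics that is unchanged by extensions is fully abstract for both languages.

Define finite sets $Z_n$, with truncations $z\mapsto z|k\in Z_k$ for $k\le n$, by
$$Z_0=1,\qquad Z_{n+1}=\{\tau z: z\in Z_n\}+\{\lambda f: f\colon Z_n\to Z_n\text{ nonexpansive}\}.$$
Here $z\equiv_kz'$ means $z|k=z'|k$. A map $f$, of any number of arguments, is *nonexpansive* if it preserves every $\equiv_k$, and it then induces a map $f|k$ on $Z_k$. We put $(\tau z)|(k+1)=\tau(z|k)$ and $(\lambda f)|(k+1)=\lambda(f|k)$.

The limit $Z$ consists of the elements $\tau z$ with $z\in Z$, which reduce, and the functions $\lambda f$ with $f\colon Z\to Z$ nonexpansive. Every law makes $Z$ a bialgebra with nonexpansive operations. This is a special case of Theorem 4.3 and Lemma 4.5, whose proofs do not use this section. The denotation map $[\![-]\!]\colon\mu\Sigma\to Z$ preserves kinds and satisfies $[\![p@a]\!]=[\![p]\!]@[\![a]\!]$.

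### 3.2 Six operators

The specification $\mathcal T$ has the constant $\Omega$ and five operators whose first argument $c$ is a *control*. If $c$ is a function, each of the five obeys
$$\mathsf f(c,x_1,\dots,x_m)\xrightarrow{a}\mathsf f(c@a,x_1@a,\dots,x_m@a).$$
If $c$ reduces, the rules are
$$\mathsf{id}(c)\xrightarrow{a}a,\qquad\mathsf k(c,x)\xrightarrow{a}x,\qquad\mathsf{der}(c,x,y)\xrightarrow{a}x@y,\qquad\mathsf{run}(c,x)\to x@x,$$
and $\mathsf{if}(c,x,y,z)$ has the transitions of $y$ if $x$ reduces and those of $z$ otherwise.

In any bialgebra, let $\sim_0$ be the total relation. Let $x\sim_{n+1}y$ mean that $x$ and $y$ have the same kind and $x@a\sim_ny@a$ for all $a$. By determinism, ${\sim}=\bigcap_n{\sim_n}$.

**Theorem 3.2.**

1. *Every nonexpansive map $Z_n^m\to Z_n$ is the interpretation of a $\mathcal T$-term.*
2. *In every law extending $\mathcal T$, we have $p\sim_nq$ iff $[\![p]\!]\equiv_n[\![q]\!]$. Hence $p\sim q$ iff $[\![p]\!]=[\![q]\!]$.*

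*Proof.* (1) Put $c_0=\Omega$ and $c_{i+1}=\mathsf k(\Omega,c_i)$. A *circuit* is a term built from variables and the five operators, with controls among the $c_i$. Let $t^\uparrow$ result from a circuit $t$ by raising the index of each control by one. By induction on $t$, if $\vec w$ are functions, then $t^\uparrow(\vec w)$ is the function $a\mapsto t(\vec w@a)$.

We find a circuit by induction on $n$. For $n=0$ take $\mathsf{id}(c_0)$. Let $\varphi\colon Z_{n+1}^m\to Z_{n+1}$ be nonexpansive. Using nested $\mathsf{if}(c_0,\dots)$, we may fix the kinds of the arguments $\vec x$. This fixes the kind of $\varphi(\vec x)$.

For $k\le n$, the table $\partial\vec x=(x_i@b)_{i\le m,\,b\in Z_n}$ modulo $\equiv_k$ determines $\vec x$ modulo $\equiv_{k+1}$. Hence $(\partial\vec x,a)\mapsto\varphi(\vec x)@a$ is a nonexpansive partial map on a power of $Z_n$. It has a total nonexpansive extension, because a finite ultrametric space retracts nonexpansively onto any nonempty subset: send each point to the first nearest element in a fixed enumeration.

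By induction, there are a circuit $t$ for this extension and closed circuits $t_b$ for all $b\in Z_n$. The circuit
$$s=t^\uparrow\bigl((\mathsf{der}(c_0,x_i,t_b))_{i,b},\ \mathsf{id}(c_0)\bigr)$$
denotes the function $a\mapsto\varphi(\vec x)@a$ in $Z_{n+1}$. Take $s$ if $\varphi(\vec x)$ is a function, and $\mathsf{run}(c_0,s)$ otherwise.

(2) We have $z\equiv_{n+1}z'$ iff the kinds agree and $z@a\equiv_nz'@a$ for one $a$ from each $\equiv_n$-class. By (1), every class contains the denotation of a closed term. The claim follows by induction on $n$. ∎

## 4 Denotational models

### 4.1 The final sequence of a bifunctor

The first lemma is a relational form of the key lemma of Goncharov et al. (2026a, §4.2).

**Lemma 4.1.** *Let $h\colon A\to A'$, $\langle x,b\rangle\colon C\to\Phi A$ and $\langle h\circ x,b'\rangle\colon C\to\Phi A'$ be algebra morphisms. Then the equalizer of $B(1,h)\circ b$ and $B(h,1)\circ b'$ is a subalgebra of $C$.*

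*Proof.* Let $a$ and $c$ be the algebra structures of $A$ and $C$. Put $m=B(1,[h,1]^\sharp)\circ\rho_{A,A'}$, and give $A\times B(A,A')$ the structure $\langle a\circ\Sigma\mathsf{fst},m\rangle$. Naturality and dinaturality of $\rho$, respectively, give
$$m\circ\Sigma\langle x,B(1,h)\,b\rangle=B(1,h)\,B(1,\nabla^\sharp)\,\rho_{A,A}\,\Sigma\langle x,b\rangle=B(1,h)\circ b\circ c,$$
$$m\circ\Sigma\langle x,B(h,1)\,b'\rangle=B(h,1)\,B(1,\nabla^\sharp)\,\rho_{A',A'}\,\Sigma\langle hx,b'\rangle=B(h,1)\circ b'\circ c.$$
So $\langle x,B(1,h)\,b\rangle$ and $\langle x,B(h,1)\,b'\rangle$ are algebra morphisms. Their equalizer is the one in the statement. ∎

**Definition 4.2.** The *final sequence* of $B$ consists of objects $Z_n$ and monomorphisms $\langle\mathsf{tr}_n,\zeta_n\rangle\colon Z_{n+1}\rightarrowtail\Phi Z_n$. We put $Z_0=1$ and $Z_1=\Phi Z_0$, and let $Z_{n+2}$ be the equalizer of
$$B(1,\mathsf{tr}_n)\circ\mathsf{snd},\quad B(\mathsf{tr}_n,1)\circ\zeta_n\circ\mathsf{fst}\ \colon\ \Phi Z_{n+1}\to B(Z_{n+1},Z_n).$$

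**Theorem 4.3.** *Let $\mathbb C$ be complete and well-powered. Suppose that each $B(X,-)$ preserves jointly monic cones over $\omega^{\mathrm{op}}$-chains. Then there are a subobject $Z$ of $\lim_nZ_n$ and a morphism $\zeta\colon Z\to B(Z,Z)$, depending only on $B$, with the following properties.*

1. *Every law makes the $Z_n$ algebras and $(Z,\zeta)$ a bialgebra. The projections $Z\to Z_n$ and the maps $\langle\mathsf{tr}_n,\zeta_n\rangle$ are algebra morphisms.*
2. *Extending a law does not change the interpretation of its operators.*
3. *The morphism $\mathsf{coit}\,\gamma$ factors through the bialgebra morphism $[\![-]\!]\colon\mu\Sigma\to Z$.*

*Proof.* Given a law, $Z_0$ and $Z_1$ are algebras. Inductively, $Z_{n+2}$ is a subalgebra of $\Phi Z_{n+1}$ by Lemma 4.1 with $h=\mathsf{tr}_n$. Hence the limit $Z_\omega$ is an algebra.

Let $A$ be a subobject of $Z_\omega$, with projections $\mathsf{pr}_n\colon A\to Z_n$. Let $A'\rightarrowtail\Phi A$ be the intersection over $n$ of the equalizers of
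$$B(1,\mathsf{pr}_n)\circ\mathsf{snd}\qquad\text{and}\qquad B(\mathsf{pr}_n,1)\circ\zeta_n\circ\mathsf{pr}_{n+1}\circ\mathsf{fst}.$$
The maps $B(1,\mathsf{pr}_n)$ are jointly monic, so $\mathsf{fst}\colon A'\to A$ is monic. If $A$ is a subalgebra, then so is $A'$, by Lemma 4.1 with $h=\mathsf{pr}_n$.

Iterate $A\mapsto A'$ from $Z_\omega$, taking intersections at limit ordinals. This construction does not mention the law. By well-poweredness it reaches a subobject $Z$ for which $\mathsf{fst}\colon Z'\to Z$ is invertible. The inverse gives a map $\langle1,\zeta\rangle\colon Z\to\Phi Z$, which is an algebra morphism for every law. This proves (1).

Statement (2) follows by induction on $n$, since $\Phi$ commutes with forgetting the additional operators. For (3), note that $[\![-]\!]$ is a morphism of $B(\mu\Sigma,-)$-coalgebras into $(Z,B([\![-]\!],1)\circ\zeta)$. ∎

The hypothesis holds if each $B(X,-)$ preserves monomorphisms and limits of $\omega^{\mathrm{op}}$-chains, and then $Z=Z_\omega$. This covers $Y+Y^X$ and the presheaf bifunctor for the λ-calculus in Goncharov et al. (2026a, §5).

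Write $[\![-]\!]_n=\mathsf{pr}_n\circ[\![-]\!]$. Since $[\![-]\!]$ is a bialgebra morphism, the definition of $\zeta$ gives
$$B([\![-]\!]_n,1)\circ\zeta_n\circ[\![-]\!]_{n+1}=B(1,[\![-]\!]_n)\circ\gamma.\tag{4.1}$$

### 4.2 Full abstraction

Fix a set $\mathcal S$ of sorts. For $X,Y\in\mathbf{Set}^{\mathcal S}$, let $[X,Y]$ be the $(\mathcal S^*\times\mathcal S)$-sorted set whose elements of *type* $(s_1\cdots s_m,s)$ are the maps $X_{s_1}\times\dots\times X_{s_m}\to Y_s$. The case $m=0$ is included. We apply maps to tuples componentwise.

**Assumptions 4.4.** In this subsection $B(X,Y)=F[X,Y]$, where
$$F\colon\mathbf{Set}^{\mathcal S^*\times\mathcal S}\to\mathbf{Set}^{\mathcal S}$$
is finitary and weakly preserves pullbacks, and $F1$ is nonempty in every sort.

Examples are $M(C+Y+Y^X)$, where $C$ is any set of outputs and $M$ is the identity, finite powerset, finite multiset or finitely supported distribution functor. Typed versions are included, as are call-by-value versions with a separate sort of values.

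The hypothesis of Theorem 4.3 holds. Indeed, two elements of $F[X,A]$ lie in $FJ$ for some finite $J$. For a jointly monic cone $(A\to A_n)$ over a chain, some map $J\to[X,A_n]$ is injective, and $F$ preserves injections.

We use the notation $z|k$ and $f|k$ as in Section 3. Let $E_n\subseteq[Z_n,Z_n]$ consist of the nonexpansive maps.

**Lemma 4.5.** *The map $\zeta_n$ identifies $Z_{n+1}$ with $FE_n$, and $\mathsf{tr}_{n+1}$ with $F(f\mapsto f|n)$. All truncations are surjective.*

*Proof.* We have $Z_1=F1=FE_0$, and $\mathsf{tr}_0$ is surjective. Suppose that $Z_{n+1}=FE_n$ and that $\mathsf{tr}_n$ is surjective. Then $E_{n+1}$ is the pullback of $[1,\mathsf{tr}_n]$ along the injection $E_n\to[Z_{n+1},Z_n]$ given by $f\mapsto f\circ\mathsf{tr}_n$. The functor $F$ preserves this pullback, so $Z_{n+2}=FE_{n+1}$. Since $\mathsf{tr}_n$ splits, $E_{n+1}\to E_n$ is surjective, and hence so is $\mathsf{tr}_{n+1}$. ∎

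A law is *finitary* if its syntax functor is. An operator may thus take, for example, a finite set or a distribution of terms as an argument.

**Theorem 4.6 (Full abstraction).** *There is a finitary law $\mathcal U$, depending only on $B$, such that in every finitary law extending $\mathcal U$,*
$$p\sim q\iff[\![p]\!]=[\![q]\!].$$
*Consequently, for closed terms $p,q$ of the same sort in any finitary law $\rho$, the following are equivalent:*

1. *$[\![p]\!]=[\![q]\!]$;*
2. *$p\sim q$ in every extension of $\rho$;*
3. *$p\sim q$ in $\rho+\mathcal U$.*

**Remark 4.7.** The proof of Theorem 3.2 does not apply. The stages $Z_n$ may be infinite, and a semantic functional may depend on infinitely many values of its argument. Instead we replace each $z$ by a definable imitation $e(z)$, which recognizes its arguments by applying them to finitely many probes. We then choose the probes so that the two given programs cannot notice the replacement.

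**Definition 4.8.** A *probe system* of depth $N$ consists of finite subsets $W_0,\dots,W_{N-1}$ of $Z_N$ and *decoders* $r_k\colon O_k\to Z_k$ for $k\le N$, where
$$O_0=1,\qquad O_{k+1}=F\Bigl(\prod_{i\le k}[W_i,O_i]\Bigr).$$
Truncation $O_{k+1}\to O_k$ drops the last factor, and is the unique map for $k=0$. The decoders must commute with truncation and have finite range in each sort.

Fix a probe system. Put $W=\bigcup_iW_i$ and $H=B(W,-)$. The functor $H$ is finitary because $W$ is finite. For any functor $G$ and $g\in GO_n$, write $g|k$ for $G(-|k)(g)$. Define
$$\kappa_k=F\bigl(f\mapsto(\vec w\in W_i\mapsto f(\vec w)|i)_{i\le k}\bigr)\colon HO_k\to O_{k+1}.$$
Then $\kappa_n(b)|(k+1)=\kappa_k(b|k)$ for $k\le n$.

Let $u_k\colon W\to Z_k$ be truncation. We define $\hat o_k,o_k\colon Z_k\to O_k$ and $e_k\colon Z_k\to Z_k$ for $k\le N$, writing $d_k=r_k\circ o_k$. They are the unique maps for $k=0$, and
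$$\begin{aligned}
\hat o_{k+1}&=\kappa_k\circ B(u_k,\hat o_k)\circ\zeta_k,\\
o_{k+1}&=\kappa_k\circ B(e_k\circ u_k,o_k)\circ\zeta_k,\\
e_{k+1}&=F(f\mapsto e_k\circ f\circ d_k).
\end{aligned}\tag{4.2}$$
A simultaneous induction shows that all three families commute with truncation, so that $e_k\circ f\circ d_k\in E_k$. For $\hat o$ the induction hypothesis gives
$$\hat o_{k+1}=F\bigl(f\mapsto(\vec w\in W_i\mapsto\hat o_i((f|i)(u_i\vec w)))_{i\le k}\bigr),\tag{4.3}$$
and dropping the last factor yields $\hat o_k\circ\mathsf{tr}_k$. The argument for $o$ is the same. For $e$, use $(e_k\circ f\circ d_k)|i=e_i\circ(f|i)\circ d_i$.

Thus $\hat o$ observes an element using the true probes, and $o$ observes it using their imitations.

A definable function has to make its first transition before it has recognized its argument. The next lemma allows it to make one transition on behalf of all possible results.

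**Lemma 4.9 (Coupling).** *Let $R\subseteq(FE_n)_s$ be finite and nonempty, with $z|1$ the same for all $z\in R$. There are a finite $J$, an element $c\in(FJ)_s$ and maps $h_z\colon J\to E_n$ with $Fh_z(c)=z$ such that, for $k\le n$ and $j\in J$,*
$$z|(k+1)=z'|(k+1)\implies h_z(j)|k=h_{z'}(j)|k.$$

*Proof.* For a singleton, use that $F$ is finitary. Suppose the data are given for $R$, and add an element $z$. Choose $z'\in R$ and $k\le n$ with $z|(k+1)=z'|(k+1)$ and $k$ maximal.

Let $J'$ be the pullback of $j\mapsto h_{z'}(j)|k$ and the truncation $E_n\to E_k$. By weak preservation, some $c'\in FJ'$ projects to $c$ and to $z$. Take the second projection as $h_z$, and compose the old maps with the first projection.

If $z''\in R$ and $z|(l+1)=z''|(l+1)$, then $l\le k$. Hence $z'|(l+1)=z''|(l+1)$, and $h_z,h_{z'},h_{z''}$ agree at level $l$. Finally, restrict to a finite subset of $J'$ that supports $c'$. ∎

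Let $G\colon\mathbf{Set}^{\mathcal S}\to\mathbf{Set}$ be finitary. A *derived operator* of arity $G$ and sort $s$ is a natural transformation $\theta\colon G\to(\Sigma^\star-)_s$. Its interpretation in an algebra $A$ is $1^\sharp\circ\theta_A$. A map $\varphi\colon GO_n\to(Z_n)_s$ is *nonexpansive* if $g|k=g'|k$ implies $\varphi(g)|k=\varphi(g')|k$ for all $k\le n$.

**Lemma 4.10 (Definability).** *Let $n\le N$, and let $\varphi\colon GO_n\to(Z_n)_s$ be nonexpansive with finite range. Some finitary law has a derived operator whose interpretation in $Z_n$ is $e_n\circ\varphi\circ Go_n$. In particular, taking $G=1$, each $e_n(z)$ is denoted by a closed term of some finitary law.*

*Proof.* We use induction on $n$, for all $G$ and $s$ at once.

For $n=0$ any closed term of sort $s$ will do. Take a constant $\omega_s$ of each sort. Its behaviour is the image of a chosen element of $(F1)_s$ under $Fm$, where $m\colon1\to[X,\Sigma^\star(X+Y)]$ picks the constant functions with values $\omega_{s'}$.

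Now let $\varphi$ be given at level $n+1$.

*(1) Splitting by the first transition.* Put $\psi=\varphi\circ G\kappa_n\colon GHO_n\to(Z_{n+1})_s$. For $k\le n$,
$$g|k=g'|k\implies\psi(g)|(k+1)=\psi(g')|(k+1).\tag{4.4}$$
The map $GHO_n\to GH1$ is surjective, since $O_n$ is nonempty in every sort. So there is a map $\bar\psi\colon GH1\to(Z_1)_s$ of finite range with $\psi(g)|1=\bar\psi(g|0)$. It decomposes $GH$ as a sum of the functors
$$G_aY=\{g\in GHY:\bar\psi(GH!(g))=a\}\qquad(a\in\operatorname{range}\bar\psi).$$
Apply Lemma 4.9 to $\psi(G_aO_n)$, obtaining $J_a$, $c_a$ and maps $h_z$.

*(2) The successor operators.* For $j\in J_a$ of type $(\vec s,s')$, put
$$\varphi_j(g,\vec y)=h_{\psi(g)}(j)(r_n\vec y),$$
where $g\in G_aO_n$ and $\vec y$ is a tuple from $O_n$ of sorts $\vec s$. This map has finite range. It is nonexpansive by (4.4) and Lemma 4.9.

By induction we obtain derived operators $\theta_j$ for the $\varphi_j$. We also obtain closed terms $t_w$ with $[\![t_w]\!]_n=e_n(w|n)$ for $w\in W$. Take the sum of all the laws involved. By Theorem 4.3(2), the interpretations are unchanged.

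*(3) The new operator.* Add an operator $\mathsf{op}$ of sort $s$ and arity $X\mapsto GX\times X^W$, where $X^W$ is the set of sorted maps $W\to X$. Its rule receives $g\in G(X\times B(X,Y))$ and arguments $x\colon W\to X$, whose behaviours it ignores. Let
$$g'=G(B(x,1)\circ\mathsf{snd})(g)\in GHY,$$
and let $a$ be such that $g'\in G_aY$. Suppressing coproduct injections, the rule returns
$$F\bigl(j\mapsto(\vec y\mapsto\theta_j(g',\vec y))\bigr)(c_a)\ \in\ F[X,\Sigma^\star(X+Y)].$$

This is natural in $Y$, because the $G_a$ are subfunctors and the $\theta_j$ are natural. For dinaturality along $m\colon X\to X'$, both legs of the hexagon compute the same $g'$, since $B(x,1)\circ B(m,1)=B(m\circ x,1)$. By naturality of $\theta_j$, both then return $F(j\mapsto(\vec y\mapsto\theta_j(g',m\vec y)))(c_a)$.

*(4) Its interpretation.* Put $\theta(g)=\mathsf{op}(g,(t_w)_{w\in W})$. Let $g\in GZ_{n+1}$ and $z=\varphi(Go_{n+1}(g))$. Since $\langle\mathsf{tr}_n,\zeta_n\rangle$ is an algebra morphism, the value of $\theta$ at $g$ is computed by the rule with $X=Y=Z_n$ and $x=e_n\circ u_n$.

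By (4.2), the resulting $g'$ satisfies $\psi(GHo_n(g'))=z$. Hence $\theta_j(g',\vec y)$ evaluates to $e_n(h_z(j)(d_n\vec y))$. The value of $\theta$ at $g$ is therefore
$$F(f\mapsto e_n\circ f\circ d_n)(Fh_z(c_a))=e_{n+1}(z).\qquad∎$$

**Lemma 4.11 (Separation).** *Let $p,q$ be closed terms of the same sort in a finitary law, with $[\![p]\!]_N\ne[\![q]\!]_N$. There is a probe system of depth $N$ such that $o_N[\![p]\!]_N\ne o_N[\![q]\!]_N$.*

*Proof.* *(1) Terms that record calls.* Regard $E_N$ as a many-sorted signature, with polynomial functor $A$. Let $\Theta\cong\Sigma^\star(A\Theta)$ be the initial algebra of the finitary functor $\Sigma^\star A$. It is the colimit of $\Theta_0=\emptyset$, $\Theta_{i+1}=\Sigma^\star(A\Theta_i)$.

The generators $f\langle\vec t\,\rangle\in A\Theta$ are *calls*. Let $\mathsf{call}\colon E_N\to[\Theta,\Theta]$ send $f$ to $\vec t\mapsto f\langle\vec t\,\rangle$. Each $w\in Z_N$ is a nullary symbol and so gives a call $\ulcorner w\urcorner$.

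For $t\in\Theta$, take a representative in the earliest possible stage. It is generated by finitely many calls, whose arguments come from an earlier stage. Call their images in $\Theta$ the *calls of $t$*, and write $t'\prec t$ if $t'$ is an argument of one of them. The relation $\prec$ is well-founded and finitely branching. Hence the downward closure of a finite set is finite.

By initiality there are $\Sigma$-algebra morphisms $v,v'\colon\Theta\to Z_N$ with
$$v(f\langle\vec t\,\rangle)=f(v\vec t\,),\qquad v'(f\langle\vec t\,\rangle)=e_N(f(d_Nv'\vec t\,)).$$
Write $v_k$ and $v'_k$ for their truncations. Both $v$ and $v'$ agree with $[\![-]\!]_N$ on closed terms. Moreover, $v_k\ulcorner w\urcorner=u_kw$ and $v'_k\ulcorner w\urcorner=e_ku_kw$. Note that $v$ does not depend on the probe system, which is still to be chosen.

*(2) Behaviour of these terms.* Choose a section $\ell\colon Z_N\to FE_N$ of $\mathsf{tr}_N$. By freeness there is a bialgebra structure $c$ on $\Theta$ with $c(\alpha)=F\mathsf{call}(\ell v\alpha)$ for all calls $\alpha$. For $k<N$ and $h\in\{v,v'\}$, consider the equation
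$$B(h_k,1)(\zeta_kh_{k+1}t)=B(1,h_k)(ct).\tag{4.5}$$
By Lemma 4.1, its solutions $t$ form a subalgebra of $\Theta$.

For $h=v$, every call $\alpha$ is a solution, since both sides equal $F(f\mapsto(f|k)\circ v_k)(\ell v\alpha)$. So (4.5) holds for all $t$.

For $h=v'$, a call $\alpha$ is a solution provided that
$$v'_{k+1}\alpha=e_{k+1}v_{k+1}\alpha.\tag{4.6}$$
Indeed, both sides then equal $F(f\mapsto e_k\circ(f|k)\circ d_k\circ v'_k)(\ell v\alpha)$. So (4.5) holds for $t$ whenever all calls of $t$ satisfy (4.6).

*(3) The probes.* Let $T_N$ be the downward closure of $\{p,q\}$ in $\Theta$, and put $J_N=\emptyset$. For $k=N-1,\dots,0$, choose the following finite sets in order.

- $Q_k\subseteq E_N$, with $\ell v(T_{k+1})\subseteq FQ_k$.
- $J_k\subseteq[\Theta,\Theta]$, containing $J_{k+1}$ and $\mathsf{call}(Q_k)$, with $c(T_{k+1})\subseteq FJ_k$.
- $W_k\subseteq Z_N$, such that any $f,f'\in Q_k$ of the same type with $f|k\ne f'|k$ satisfy $f(\vec w)|k\ne f'(\vec w)|k$ for some tuple $\vec w$ from $W_k$.
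- $T_k$, the downward closure of $T_{k+1}\cup\{j(\ulcorner\vec w\urcorner):j\in J_k,\ \vec w\text{ from }W_k\}$.

This determines the sets $O_k$ and the maps $\hat o_k$.

*(4) The decoders.* Put $P_k=v_k(T_k)$. We show by induction that $\hat o_k$ is injective on $P_k$. This is trivial for $k=0$.

For the step, note that $P_{k+1}\subseteq F(Q_k|k)$. For $f\in Q_k$ and $\vec w$ from $W_k$, the value $f(\vec w)|k=v_k(f\langle\ulcorner\vec w\urcorner\rangle)$ lies in $P_k$. By the choice of $W_k$ and the induction hypothesis, the map under $F$ in (4.3) is injective on $Q_k|k$. Since $F$ preserves injections, $\hat o_{k+1}$ is injective on $P_{k+1}$.

Define $r_{k+1}(\hat o_{k+1}z)=z$ for $z\in P_{k+1}$. For any other $y\in O_{k+1}$, let $r_{k+1}(y)$ be the image of $r_k(y|k)$ under a fixed section of $\mathsf{tr}_k$. These maps have finite range in each sort. They commute with truncation because $P_{k+1}|k\subseteq P_k$. We have thus defined a probe system, and $r_k\circ\hat o_k$ is the identity on $P_k$.

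*(5) Agreement.* We claim that
$$o_kv'_kt=\hat o_kv_kt\qquad(t\in T_k).\tag{4.7}$$
Note that (4.7) implies $d_kv'_kt=v_kt$. We argue by induction on $k$ and, for fixed $k$, along $\prec$. The case $k=0$ is trivial.

Let $t\in T_{k+1}$. The arguments $\vec t$ of each call of $t$ lie in $T_{k+1}$ and precede $t$. Hence $d_{k+1}v'_{k+1}\vec t=v_{k+1}\vec t$, which gives (4.6). So (4.5) holds at $t$ for both $v$ and $v'$. Together with (4.2), this yields
$$o_{k+1}v'_{k+1}t=F\bigl(j\mapsto(\vec w\in W_i\mapsto o_iv'_i\,j(\ulcorner\vec w\urcorner))_{i\le k}\bigr)(ct),$$
$$\hat o_{k+1}v_{k+1}t=F\bigl(j\mapsto(\vec w\in W_i\mapsto\hat o_iv_i\,j(\ulcorner\vec w\urcorner))_{i\le k}\bigr)(ct).$$
Now $ct\in FJ_k$. For $j\in J_k\subseteq J_i$ and $\vec w$ from $W_i$, the term $j(\ulcorner\vec w\urcorner)$ lies in $T_i$. By induction the two maps under $F$ agree on $J_k$, which proves (4.7).

Finally, $[\![p]\!]_N$ and $[\![q]\!]_N$ are distinct elements of $P_N$, so
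$$o_N[\![p]\!]_N=\hat o_N[\![p]\!]_N\ne\hat o_N[\![q]\!]_N=o_N[\![q]\!]_N.\qquad∎$$

*Proof of Theorem 4.6.* The probe systems form a set that depends only on $B$. For each probe system of depth $N$ and each $w\in W$, Lemma 4.10 gives a finitary law with a closed term $t_w$ such that $[\![t_w]\!]_N=e_N(w)$. Let $\mathcal U$ be the sum of all these laws.

Consider a finitary law extending $\mathcal U$. Equal denotations imply bisimilarity by Theorem 4.3(3). Conversely, suppose that $[\![p]\!]\ne[\![q]\!]$. They differ at some level $N$. Choose a probe system as in Lemma 4.11.

Restricting labels along $w\mapsto t_w$ turns $\gamma$ into an ordinary coalgebra $\gamma_W\colon\mu\Sigma\to H\mu\Sigma$. Define $\beta_k\colon\mu\Sigma\to H^k1$ by $\beta_0={!}$ and $\beta_{k+1}=H\beta_k\circ\gamma_W$. By (4.1) and (4.2),
$$o_{k+1}\circ[\![-]\!]_{k+1}=\kappa_k\circ H(o_k\circ[\![-]\!]_k)\circ\gamma_W.$$
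By induction, $o_k\circ[\![-]\!]_k$ factors through $\beta_k$. Hence $\beta_Np\ne\beta_Nq$.

After restricting labels, $\mathsf{coit}\,\gamma$ is a morphism of $H$-coalgebras, so $\beta_N$ factors through it. Therefore $p\not\sim q$.

The equivalence of (1)–(3) follows, since extensions preserve denotations. ∎

Full abstraction is often stated in terms of contexts. Suppose that the sort $s$ has *deterministic steps*, given by a transformation $\tau\colon E_{(\varepsilon,s)}\to(FE)_s$ natural in $E$. Write $p\to p'$ if $\gamma p=\tau p'$. An *observation* is a nonconstant function on closed terms of sort $s$ that is invariant under $\sim$ and under $\to$. Typical examples are may-termination, must-termination and the probability of termination.

**Corollary 4.12.** *One can choose $\mathcal U$ so that the following holds for every finitary law extending it and every observation $\mathsf{obs}$: we have $[\![p]\!]=[\![q]\!]$ iff $\mathsf{obs}(C[p])=\mathsf{obs}(C[q])$ for all contexts $C$ of sort $s$.*

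*Proof.* Equal denotations give $C[p]\sim C[q]$ by Theorem 4.3.

For the converse, consider each probe system, each sort $s'$ and each $b\in(H^N1)_{s'}$. Add to $\mathcal U$ operators $\mathsf{test}_k$, for $k\le N$, of sort $s$ and arity $(H^kX)_{s'}\times X^W\times X_s^2$. For $k<N$ the rule is
$$\mathsf{test}_k(g,x,y,y')\to\mathsf{test}_{k+1}\bigl(H^k(B(x,1)\circ\mathsf{snd})(g),x,y,y'\bigr).$$
The term $\mathsf{test}_N(g,x,y,y')$ steps to $y$ if $H^N!(g)=b$, and to $y'$ otherwise. These rules are natural and dinatural, as in Lemma 4.10.

If $[\![p]\!]\ne[\![q]\!]$, the preceding proof gives a probe system with $b:=\beta_Np\ne\beta_Nq$. Choose closed terms $y,y'$ with different observations, and put $C=\mathsf{test}_0(-,(t_w)_w,y,y')$. Then $C[p]\to^*y$ and $C[q]\to^*y'$. ∎

### 4.3 Final bialgebras

We return to $B(X,Y)=Y+Y^X$. Call a bialgebra *nonexpansive* if $a\sim_na'$ always implies $x@a\sim_nx@a'$.

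**Theorem 4.13.** *For every law extending $\mathcal T$, the category of nonexpansive bialgebras has initial object $\mu\Sigma$ and final object $Z$.*

*Proof.* On $Z$ the relation $\sim_n$ is $\equiv_n$, so $Z$ is nonexpansive. So is $\mu\Sigma$, by Theorem 3.2(2).

Let $(A,c)$ be a nonexpansive bialgebra. We construct compatible surjective algebra morphisms $h_n\colon A\to Z_n$ with kernel $\sim_n$, starting from the unique map $h_0$. Let $h_{n+1}x$ have the kind of $x$ and satisfy
$$(h_{n+1}x)@(h_na)=h_n(x@a).$$
This defines an element of $Z_{n+1}$, because $h_n$ is surjective and $A$ is nonexpansive. The map $h_{n+1}$ truncates to $h_n$ and has kernel $\sim_{n+1}$.

Apply Lemma 4.1 to the pullback algebra $A\times_{Z_n}\Phi Z_n$. The pairs $(x,b')$ with $B(1,h_n)(cx)=B(h_n,1)(b')$ form a subalgebra. Since $B(h_n,1)$ is injective, this subalgebra is the graph of $h_{n+1}$. So $h_{n+1}$ is an algebra morphism. It is surjective by Theorem 3.2(1).

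The $h_n$ combine to a bialgebra morphism $A\to Z$. The truncations of any bialgebra morphism satisfy the displayed recursion, which gives uniqueness. ∎

## 5 The λ-calculus

### 5.1 The pure calculi

We treat xCL and the call-by-name λ-calculus together. An open term $t$ has exactly one of three forms. It reduces, $t\to t'$. Or it is a value, with $t\xrightarrow{x}t_x$ for a fresh variable $x$. Or it is *neutral*, $t=x\,t_1\cdots t_m$.

Application is interpreted in $Z$ by
$$\mathsf{app}(\tau z,a)=\tau\,\mathsf{app}(z,a),\qquad\mathsf{app}(\lambda f,a)=\tau f(a).$$
For abstractions put $[\![\lambda x.t]\!]\eta=\lambda(a\mapsto[\![t]\!]\eta[x\mapsto a])$. By structural induction, denotations are nonexpansive in the environment $\eta$ and commute with substitution. Moreover $[\![t]\!]\eta=\tau[\![t']\!]\eta$ for reductions, and $[\![t]\!]\eta=\lambda(a\mapsto[\![t_x]\!]\eta[x\mapsto a])$ for values.

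**Theorem 5.1.** *In xCL and in the call-by-name λ-calculus, $[\![t]\!]=[\![s]\!]$ iff $t\sigma\sim s\sigma$ for all closed substitutions $\sigma$. Here $\sim$ is strong applicative bisimilarity of the pure calculus.*

*Proof.* On closed terms, equality of denotations is a bisimulation. This gives one direction.

For the other, let $\simeq_0$ be the total relation. Let $t\simeq_{n+1}s$ hold in the following three cases.

- Both reduce, and $t'\simeq_ns'$.
- Both are values, and $t_x\simeq_ns_x$.
- Both are neutral, with the same head, the same number of arguments, and pairwise $\simeq_n$-related arguments.

Since $a\equiv_na'$ implies $\mathsf{app}(z,a)\equiv_{n+1}\mathsf{app}(z,a')$, induction shows that $t\simeq_ns$ implies $[\![t]\!]\eta\equiv_n[\![s]\!]\eta$. It remains to separate terms with $t\not\simeq_ns$.

*Separating terms.* There are closed terms $P_q$ and $U_{q,i}$ such that, for variables $x_j$ and $y$:

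- (a) $P_q\,x_1\cdots x_m$ reduces to a value if $m\le q$;
- (b) $P_q\,x_1\cdots x_q\,y$ reduces to a neutral term with head $y$;
- (c) $P_q\,x_1\cdots x_q\,U_{q,i}$ reduces to $x_i$.

In the λ-calculus take $P_q=\lambda x_1\dots x_q\,y.\,y\,x_1\cdots x_q$ and $U_{q,i}=\lambda x_1\dots x_q.\,x_i$. In xCL take their translations by bracket abstraction. Reading the combinators as λ-terms, with $S'(p)$ read as $\lambda yz.\,p\,z\,(y\,z)$ and so on, preserves forms and single steps. The translations read back as β-convertible terms, so (a)–(c) hold by standardization.

These are reductions of open terms, so their lengths do not depend on the arguments substituted. We also fix a closed divergent term $\Omega$.

Call a substitution $\sigma$ *$M$-generic* if each $\sigma(x)$ is $I(I(\cdots(I\,P_{q_x})))$ with $q_x$ copies of $I$, where $q_x\ge M$ and $|q_x-q_y|\ge M$ for $x\ne y$. We prove by induction on $n$ that if $t\not\simeq_ns$, then $t\sigma\not\sim s\sigma$ for all sufficiently large $M$ and all $M$-generic closing substitutions $\sigma$.

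*Mismatch at the root.* Suppose that $t$ and $s$ differ in form, head or number of arguments. The *profile* of a term is $\infty$ if it diverges. It is $j$ if the term reaches a value in $j$ steps, and $(j,x,m)$ if it reaches $x\,t_1\cdots t_m$ in $j$ steps. The profiles of $t$ and $s$ differ. Let $M$ exceed all numbers occurring in them.

For profile $\infty$, the closed instance diverges. For profile $j$, it converges in $j<M$ steps. For profile $(j,x,m)$, it converges in $j+q_x+K(q_x,m)\ge M$ steps, where $K(q_x,m)$ is the length of reduction (a). In this last case, the least number of further arguments $\Omega$ that causes divergence is $q_x-m+1$. This number determines $x$ and $m$, and the running time then determines $j$. All these quantities are invariant under $\sim$, so $t\sigma\not\sim s\sigma$.

*Matching roots.* If both terms reduce, apply the induction hypothesis to the reducts. If both are values, apply it to $t_x$ and $s_x$, extending $\sigma$ with a sufficiently large $q_x$.

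Otherwise $t=x\,t_1\cdots t_m$ and $s=x\,s_1\cdots s_m$, with $t_i\not\simeq_{n-1}s_i$ for some $i$. Apply $t\sigma$ and $s\sigma$ to $q_x-m$ copies of $\Omega$ and then to $U_{q_x,i}$. By (c), the results reduce in equally many steps to $t_i\sigma$ and $s_i\sigma$. These are not bisimilar, by induction. ∎

### 5.2 Weak bisimilarity and Scott continuity

Let $L$ be any $\mathcal{HO}$ specification. We form $L^+$ by adding xCL and the following operators.

- *Parallel join.* If both arguments reduce, $x\vee y\to x'\vee y'$. Otherwise $x\vee y\xrightarrow{a}x^a\vee y^a$. Here $x^a$ is $x@a$ if $x$ is a function, and the application $x\,a$ if not.
- *Convergence test.* We have $\mathsf C\xrightarrow{a}\mathsf c(a)$. If $x\to x'$, then $\mathsf c(x)\to\mathsf c(x')$. Otherwise $\mathsf c(x)\xrightarrow{a}a$.
- *Projections.* We have $\pi_0(x)\to\pi_0(x)$. If $x\to x'$, then $\pi_{n+1}(x)\to\pi_{n+1}(x')$. Otherwise $\pi_{n+1}(x)\xrightarrow{a}\pi_n(x@\pi_n(a))$.

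The last rule has a compound label and so lies outside the $\mathcal{HO}$ format. Transitions are still defined by structural recursion. By induction on $n$, the rules also define nonexpansive maps $\pi_n\colon Z\to Z$. Thus $[\![-]\!]$ extends to $L^+$, and by structural induction it still preserves kinds and $@$.

Write $p{\Downarrow}$ if $p$ reduces to a function in finitely many steps. Write $p\lesssim q$ if $p\,\vec a{\Downarrow}$ implies $q\,\vec a{\Downarrow}$ for all finite lists $\vec a$ of closed terms. The associated equivalence $\approx$ is *weak applicative bisimilarity*. It contains the reduction relation.

Abramsky's (1990) domain $D\cong[D\to D]_\bot$ is the bilimit of the finite lattices $D_0=\{\bot\}$ and $D_{n+1}=[D_n\to D_n]_\bot$. We write $d\cdot e$ for its application operation.

**Theorem 5.2.** *For every $\mathcal{HO}$ specification $L$, the following are equivalent.*

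1. *The relation $\approx$ is a congruence on $L^+$.*
2. *The operators of $L^+$ have Scott-continuous interpretations on $D$, with application interpreted by $\cdot$, such that the induced semantics $\delta$ satisfies $p\lesssim q\iff\delta p\sqsubseteq\delta q$.*

The step-indexed model enters through the next lemma, which does not assume congruence.

**Lemma 5.3.**

1. *We have $(p\vee q)\,\vec a{\Downarrow}$ iff $p\,\vec a{\Downarrow}$ or $q\,\vec a{\Downarrow}$.*
2. *If $C[p_1,\dots,p_m]{\Downarrow}$, then $C[\pi_np_1,\dots,\pi_np_m]{\Downarrow}$ for all large $n$.*
3. *If $C[p]{\Downarrow}$, then for every $q$ there is $q'\approx q$ with $C[p\vee q']{\Downarrow}$.*

*Proof.* (1) The term $p\vee q$ converges iff $p$ or $q$ does. In that case $(p\vee q)\,a$ reduces to some $p_1\vee q_1$ with $p_1\approx p\,a$ and $q_1\approx q\,a$. Now use induction on the length of $\vec a$.

Convergence in fewer than $n$ steps depends only on the denotation in $Z_n$, and contexts are nonexpansive. So for (2) it suffices that $\pi_lz\equiv_nz$ for $l\ge n$. This follows from the rules by induction on $n$.

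For (3), let $\infty=\tau\infty$ in $Z$. Since $\mathsf{app}(\infty,a)=\infty$, induction on $n$ gives $z\vee\infty\equiv_nz$. Let $q'=I(I(\cdots q))$ with $n$ copies of $I$. Then $[\![q']\!]\equiv_n\infty$, so $[\![p\vee q']\!]\equiv_n[\![p]\!]$. Take $n$ large. ∎

*Proof of Theorem 5.2.* Clearly (2) implies (1). Assume (1), and let $A$ be the algebra of closed terms modulo $\approx$, ordered by $\lesssim$. The divergent terms form its least element $\bot$. For $x\ne\bot$, we have $x\lesssim y$ iff $y\ne\bot$ and $x\,a\lesssim y\,a$ for all $a$. By Lemma 5.3(1), $\vee$ is the join of $A$, and $(x\vee y)\,a=x\,a\vee y\,a$. By congruence, bracket abstraction $[x]t$ over applicative terms satisfies the β-law in $A$, and its results converge.

*Monotonicity.* Let $p\lesssim q$ and $C[p]{\Downarrow}$. By Lemma 5.3(3), $C[p\vee q']{\Downarrow}$ for some $q'\approx q$. Since $p\vee q'\approx q$, congruence gives $C[q]{\Downarrow}$. Hence all operators are monotone on $A$.

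*Projections.* We have $\pi_0x=\bot$. The element $\pi_{n+1}x$ converges iff $x$ does, and
$$(\pi_{n+1}x)\,a=\pi_n(x\,(\pi_na)).$$
By induction, $\pi_nx\lesssim x$ and $\pi_m\pi_n=\pi_{\min(m,n)}$. So the sets $A_n=\pi_nA$ increase with $n$. For $x\in A_{n+1}$ we have $x\,a=x\,(\pi_na)\in A_n$. Application therefore gives an order embedding
$$\vartheta_n\colon A_{n+1}\to[A_n\to A_n]_\bot.$$

*Finite stages.* We show by induction that $A_n$ is finite, and that each $a\in A_n$ has a test $t_a$ with $t_a\,x=I$ if $a\lesssim x$ and $t_a\,x=\bot$ otherwise. Put $t_\bot=K\,I$. Let $A_n=\{a_1,\dots,a_k\}$ and $\bot\ne b\in A_{n+1}$. Then $b\lesssim x$ iff $x\ne\bot$ and $b\,a_i\lesssim x\,a_i$ for all $i$. So we may take
$$t_b=[x]\ \mathsf C\,x\,(t_{b\,a_1}(x\,a_1))\cdots(t_{b\,a_k}(x\,a_k)).$$
Finiteness of $A_{n+1}$ follows from the embedding $\vartheta_n$.

For a monotone $g\colon A_n\to A_n$, the map $\vartheta_n$ sends $\pi_{n+1}\bigvee_{a\in A_n}[x](t_a\,x\,g(a))$ to $g$. Thus $\vartheta_n$ is an isomorphism. Under these isomorphisms, the inclusion $A_{n+1}\subseteq A_{n+2}$ becomes $g\mapsto g\circ\pi_n$, and the projection becomes $g\mapsto\pi_n\circ g|_{A_n}$. These are the embedding-projection pairs that define $D$. We may therefore identify $D_n$ with $A_n$ and $D$ with $\lim_nA_n$.

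*The semantics.* Put $\delta x=(\pi_nx)_n$. This map is monotone. Suppose that $\delta x\sqsubseteq\delta y$ and $x\,\vec a{\Downarrow}$. Then $(\pi_nx)\,\vec a{\Downarrow}$ for some $n$ by Lemma 5.3(2), and $\pi_nx\lesssim y$, so $y\,\vec a{\Downarrow}$. Hence $\delta$ is an order embedding.

Interpret an operator $\mathsf f$ by $\mathsf f^D(\vec d)=\bigsqcup_n\delta(\mathsf f(\vec d_n))$, where $\vec d_n$ are the components of $\vec d$ in $A_n$. This map is continuous. It remains to show that
$$\delta(\mathsf f(\vec x))=\bigsqcup_n\delta(\mathsf f(\pi_n\vec x)).$$
Monotonicity gives $\sqsupseteq$. For $\sqsubseteq$, let $a=\pi_m\mathsf f(\vec x)$. Then $t_a\,\mathsf f(\vec x){\Downarrow}$. By Lemma 5.3(2), $t_a\,\mathsf f(\pi_n\vec x){\Downarrow}$ for some $n$, that is, $a\lesssim\mathsf f(\pi_n\vec x)$.

Finally, the interpretation of application agrees with $\cdot$ on the finite stages by construction. By continuity they agree everywhere. ∎

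Condition (1) holds for a familiar class of rules, in the style of the cool format of Urbat et al. (2023). Call $L$ *cool* if each operator is of one of two types.

- A *passive* operator has the same rule for all kinds, and its target uses no $x_i@y$.
- An *active* operator has a distinguished argument, say $x_1$, with $\mathsf f(x_1,\dots)\to\mathsf f(x_1',\dots)$ whenever $x_1\to x_1'$. When $x_1$ is a function, the rule is independent of the other kinds and uses $x_i@y$ only for $i=1$.

The operators of xCL and the convergence test are of these types.

**Proposition 5.4.** *If $L$ is cool, then the conditions of Theorem 5.2 hold.*

*Proof.* We use the method of Pitts (1996). Interpret $\vee$ and $\pi_n$ by the join and the canonical projections of $D$. Interpret the other operators by the least solution of their rules, reading $x_1@y$ as $x_1\cdot y$ and labelled conclusions as abstractions, and making active operators strict in $x_1$. Call this semantics $\delta$.

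By structural induction, $p\to p'$ implies $\delta p=\delta p'$, and every function $p$ satisfies $\delta p\ne\bot$ and $\delta(p@a)=\delta p\cdot\delta a$. So $p{\Downarrow}$ implies $\delta p\ne\bot$.

Pitts's theorem on invariant relations, applied to the minimal invariant $D$, gives a relation $\lhd$ between $D$ and closed terms. It is closed under joins of chains in its first argument, and
$$d\lhd p\iff d=\bot,\ \text{ or }\ p{\Downarrow}\text{ and }d\cdot e\lhd p\,q\text{ whenever }e\lhd q.$$

We claim that $d_i\lhd p_i\lesssim q$ for $i=1,2$ implies $d_1\sqcup d_2\lhd q$. It suffices to prove $\pi_n(d_1\sqcup d_2)\lhd q$ by induction on $n$. If $d_1\sqcup d_2\ne\bot$, then $q{\Downarrow}$. For $e\lhd a$, the induction hypothesis gives $\pi_ne\lhd a$, whence $d_i\cdot\pi_ne\lhd p_i\,a\lesssim q\,a$. Applying the hypothesis again gives $\pi_{n+1}(d_1\sqcup d_2)\cdot e\lhd q\,a$, as required.

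In particular, $\lhd$ respects $\approx$ and is preserved by $\vee$. It is preserved by $\pi_n$, by induction on $n$ using its rule.

For the cool operators use fixed-point induction. If $\mathsf f$ is active and $\bot\ne d_1\lhd p_1$, then $p_1$ reduces to a function $p_0$ and $\mathsf f(p_1,\dots)\to^*\mathsf f(p_0,\dots)$. Moreover $d_1\cdot e\lhd p_0@q$ whenever $e\lhd q$. So in both the active and the passive case, the target of the rule is instantiated with related arguments, and the induction hypothesis applies to it.

Thus all operators preserve $\lhd$, and $\delta p\lhd p$ for every $p$. If $p\lesssim q$, then $\delta p\lhd q$, and hence $\delta(C[p])\lhd C[q]$ for every context $C$. So $C[p]{\Downarrow}$ implies $C[q]{\Downarrow}$, and $\approx$ is a congruence. ∎

## 6 Conclusions and future work

Under Assumptions 4.4, the behaviour bifunctor alone determines a domain whose equality is exactly the part of bisimilarity that survives language extension. By Example 3.1, the reference to extensions cannot be removed. For deterministic untyped languages, the same domain gives a final nonexpansive bialgebra and is fully abstract for the pure calculi. It also explains why, in the presence of joins, tests and projections, compositional operators must be Scott-continuous.

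Two questions remain open. Theorem 4.3 applies to presheaf categories, but our proof of Theorem 4.6 uses sections of surjections and covers only many-sorted sets. Theorem 5.2 is proved only for deterministic languages, and a counterpart for effects is still to be found.
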